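\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Cliques and chromatic numbers of integer distance graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small An integer distance graph with $k$ distances has chromatic number at most $k+1$. A conjecture attributed to Zhu states that equality forces a clique of order $k$. We disprove it for every odd $k \geq 5$. Its fractional version is true for every $k$: the fractional chromatic number is $k+1$ only for the distance sets $\{d,2d,\dots,kd\}$. For large $k$ we also determine all distance graphs with chromatic number $k+1$ and clique number at least $k-k^{1/10}$.}
\end{abstract}

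\section{Introduction}

Throughout, $D$ is a set of $k$ positive integers. The distance graph $G(D)$ has vertex set $\Z$, and $x,y$ are adjacent if $|x-y| \in D$. These graphs were introduced by Eggleton, Erd\H{o}s and Skilton \cite{EES}. The chromatic number, the fractional chromatic number and the clique number of $G(D)$ are denoted by $\chi(D)$, $\chi_f(D)$ and $\omega(D)$. They do not change if $D$ is divided by its greatest common divisor.

Every vertex has $k$ smaller neighbors. Hence the greedy algorithm gives
\[ \omega(D) \leq \chi_f(D) \leq \chi(D) \leq k+1. \]
This is the analogue of the bound $\Delta+1$ in Brooks' theorem, and it is natural to ask when it is attained. For $k \leq 4$ the answer is known.

\begin{theorem}[\cite{Zhu,BS05}] \label{small}
Let $\gcd(D)=1$.\\
1) If $k=3$, then $\chi(D)=4$ if and only if $D=\{1,2,3u\}$, or $D=\{a,b,a+b\}$ with $a \not\equiv b \pmod 3$.\\
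2) If $k=4$, then $\chi(D)=5$ if and only if $D=\{1,2,3,4u\}$, or $D=\{a,b,a+b,a+2b\}$ with $a$ even and $b$ odd.
\end{theorem}

All these graphs have a clique of order $k$. Barajas and Serra state the following conjecture and attribute it to Zhu.

\begin{conjecture}[see \cite{BS05}] \label{clique}
If $\chi(D)=k+1$, then $\omega(D) \geq k$.
\end{conjecture}

We show that it fails in the first case which Theorem \ref{small} leaves open, and in infinitely many others. Let
\[ D_k=\{1,2,\dots,k-2\} \cup \{k,\,2k-2\}. \]

\begin{theorem} \label{counter}
If $k \geq 5$ is odd, then $\chi(D_k)=k+1$ and $\omega(D_k)=k-1$.
\end{theorem}

For $k \equiv 1 \pmod 6$ the sets $D_k$ were found by Goddyn and Wong \cite{GW} as tight instances of the lonely runner conjecture, see also \cite{PS}. Tightness excludes only the $k$-colorings which come from rotations of the circle.

For the fractional chromatic number we characterize the case of equality completely. Let $\mu(D)$ be the supremum of the upper densities of the independent sets of $G(D)$. The problem of determining $\mu(D)$ is due to Motzkin and was first studied by Cantor and Gordon \cite{CG}. Chang, Liu and Zhu \cite{CLZ} proved that $\chi_f(D)=1/\mu(D)$.

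\begin{theorem} \label{fractional}
Let $k \geq 1$. Then $\chi_f(D)=k+1$, or equivalently $\mu(D)=\frac{1}{k+1}$, if and only if $D=\{d,2d,\dots,kd\}$ for some $d$.
\end{theorem}

Thus $\chi_f(D)=k+1$ forces even a clique of order $k+1$. In particular, the other tight instances of the lonely runner conjecture are not tight for Motzkin's problem.

Our last result shows that the sets $D_k$ are the only counterexamples to Conjecture \ref{clique} with large $k$ and clique number close to $k$.

\begin{theorem} \label{classification}
Let $k$ be sufficiently large, $\gcd(D)=1$ and $\omega(D) \geq k-k^{1/10}$. Then $\chi(D)=k+1$ if and only if $D=\{1,\dots,k-1\} \cup \{ku\}$ for an integer $u \geq 1$, or $k$ is odd and $D=D_k$.
\end{theorem}

We have not been able to remove the hypothesis on $\omega(D)$. The journal version \cite{BS08} of \cite{BS05} states Zhu's conjecture in a weaker form, which asks only for a triangle. Our results do not decide that form.

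\section{Counterexamples to the clique conjecture}

{\bf Proof of Theorem \ref{counter}.} The set $\{0,\dots,k-2\}$ is a clique. Suppose that there is a clique $Q$ of order $k$, say with minimum 0. If $2k-2 \in Q$, then $Q \subseteq \{0,k-2,k,2k-2\}$, which is impossible for $k \geq 5$. Otherwise $Q \subseteq \{0,\dots,k\}$. Since $k-1 \notin D_k$, the clique misses an element of $\{0,k-1\}$ and an element of $\{1,k\}$, a contradiction. Hence $\omega(D_k)=k-1$.

Suppose that $c$ is a $k$-coloring of $G(D_k)$. Let $f(x)=1$ if $c(x) \neq c(x-k+1)$, and let $f(x)=0$ otherwise. Any $k-1$ consecutive integers have distinct colors. Thus $f(x)=1$ means that $x-k+1,\dots,x$ receive all $k$ colors. If $f(x)=f(x+1)=1$, then $c(x+1)=c(x-k+1)$, although $k \in D_k$. If $f(x)=f(x+k-1)=0$, then $c(x+k-1)=c(x-k+1)$, although $2k-2 \in D_k$. Therefore, for all $x$,
\[ f(x)+f(x+1) \leq 1 \quad \mbox{and} \quad f(x)+f(x+k-1) \geq 1. \]
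It follows that $f(x)+f(x+1)+f(x+k-1)+f(x+k)$ is at most 2 and at least 2. Hence both inequalities always hold with equality. By the first one $f$ has period 2. Since $k-1$ is even, this contradicts the second one. \hfill $\square$

\section{A characterization of distance graphs with fractional chromatic number $k+1$}

Let $A=D \cup \{0\}$, $L=\max D$ and $A(z)=\sum_{e \in A} z^e$. An integer $x$ \emph{covers} the elements of $x+A$. For $I \subseteq \Z$ and $v \in \Z$ let
\[ w_I(v)=|\{x \in I : x \mbox{ covers } v\}|-1. \]
We say that $I$ is \emph{greedy at $v$} if $v \in I$ holds precisely when no smaller element of $I$ covers $v$. In this case $w_I(v) \geq 0$. Conversely, $w_I(v)=0$ implies that $I$ is greedy at $v$.

For an independent set $I$ and $x \in I$, let $I_x$ be the set which agrees with $I$ below $x$, does not contain $x$, and is greedy at every $v>x$. It is again independent.

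The next lemma uses the description of independent sets by finitely many windows, as in \cite{CG}, and the usual potential of a weighted digraph without positive cycles.

\begin{lemma} \label{tiling}
If $\mu(D)=\frac{1}{k+1}$, then there is a periodic independent set $I$ such that $w_I(v)=0$ for all $v$, and
\begin{equation} \label{one}
\sum_{v>x} w_{I_x}(v) \leq 1 \quad \mbox{for every } x \in I.
\end{equation}
\end{lemma}

{\bf Proof.} We define a finite digraph. Its vertices are the 0-1 words of length $L$ which are indicator vectors of independent sets. Every such word of length $L+1$ is an arc from its prefix to its suffix. An independent set $J$ corresponds to a two-way infinite walk. The number $w_J(v)$ depends only on the arc given by $J \cap [v-L,v]$, and we take it as the weight of this arc.

A closed walk of length $p$ defines an independent set of period $p$. If this set has density $\delta$, then the walk has weight $p((k+1)\delta-1) \leq 0$. Hence for every vertex $s$ the maximum weight $V(s)$ of a finite walk starting at $s$ exists.

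Every vertex is the tail of precisely one greedy arc, and greedy arcs have non-negative weight. Thus all arcs of a cycle of greedy arcs have weight 0, and $V$ is constant on such a cycle. Choose a cycle $C$ of greedy arcs for which this constant $V(C)$ is minimum, and let $I$ be the corresponding periodic set. Then $w_I=0$.

Let $x \in I$. The walk of $I_x$ leaves $C$ by an arc of weight $-1$. Then it follows greedy arcs, and eventually it stays on a cycle $C'$ of greedy arcs. Therefore,
\[ V(C) \geq -1+\sum_{v>x} w_{I_x}(v)+V(C'), \]
and (\ref{one}) follows from $V(C') \geq V(C)$. \hfill $\square$

\medskip
\noindent
{\bf Proof of Theorem \ref{fractional}.} If $D=\{d,\dots,kd\}$, then $A$ is a clique, and hence $\chi_f(D)=k+1$.

Now let $\mu(D)=\frac{1}{k+1}$ and let $I$ be as in Lemma \ref{tiling}. For $x \in I$ consider the power series
\[ U_x(z)=\sum_{t \geq 0} \bigl( 1_I(x+t)-1_{I_x}(x+t) \bigr) z^t. \]
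Its coefficients belong to $\{-1,0,1\}$ and are eventually periodic. By (\ref{one}), at most one integer is covered more than once by $I_x$, and such an integer $x+y$ is covered exactly twice. Hence
\begin{equation} \label{series}
A(z)U_x(z)=1-z^y,
\end{equation}
or $A(z)U_x(z)=1$ if there is no such integer. For some $p \geq 1$ the series $(1-z^p)U_x(z)$ is a polynomial. Thus all roots of $A(z)$ are roots of unity. Since $A(z)$ is real, the monic polynomials $A(z)$ and $z^LA(1/z)$ have the same roots with the same multiplicities. Consequently,
\begin{equation} \label{symmetric}
A=L-A.
\end{equation}

Let $d=\min D$, let $m \geq 2$ be the least integer with $md \notin A$, and let $A_0=\{0,d,\dots,(m-1)d\}$. Suppose to the contrary that $A \neq A_0$, and let $a=\min(A \setminus A_0)$. Then $a>d$ and $a \neq md$. It follows that $a-d \notin A$.

\medskip
\noindent
\emph{Claim. The number $a$ is not a multiple of $d$, and there is an $x \in I$ with $x+d \in I_x$ and $x+a \in I_x$.}

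\medskip
In each of the following cases we define a set $J$ which agrees with $I$ below $x$, contains $x+d$ but not $x$, is greedy at all $v$ with $x<v<x+a$, and does not cover $x+a$. Then $J$ agrees with $I_x$ below $x+a$, and $x+a \in I_x$.

Case 1: $a<md$. Clearly, $d$ does not divide $a$. Take any $x \in I$, and obtain $J$ from $I$ by replacing $x$ with $x+d$. Strictly between $x$ and $x+a$ these two elements cover the same integers, so $w_J=0$ there. The only element of $I$ which covers $x+a$ is $x$, and $a-d \notin A$. Hence $J$ does not cover $x+a$.

Case 2: $a>md$ and there is an $x \in I$ with $x+md \notin I$. Define $J$ as in Case 1. The only difference is that $x+md$ is now covered twice, by $x+d$ and by an element of $I \setminus \{x\}$. Since $x+md \notin J$, the set $J$ is still greedy there. Thus $x+d$ and $x+a$ belong to $I_x$, and both cover $x+a+d$. So $I_x$ covers each of the distinct integers $x+md$ and $x+a+d$ at least twice. This contradicts (\ref{one}), and Case 2 does not occur.

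Case 3: $a>md$ and $I+md \subseteq I$. Take any $x \in I$ and let $R=\{x+jmd : j \geq 0\} \subseteq I$. Then $R+A_0=\{x+jd : j \geq 0\}$. Since $I$ covers $x+a$ only once, $d$ does not divide $a$. Obtain $J$ from $I$ by replacing $R$ with $R+d$. Strictly between $x$ and $x+a$, each of $R$ and $R+d$ covers precisely the integers $x+jd$, each of them once. Hence $w_J=0$ there. All elements of $A$ below $a$ are multiples of $d$, so $R+d$ does not cover $x+a$, and neither does $J$. The claim is proved.

\medskip
Take $x$ as in the claim. Both $x+d$ and $x+a$ cover $x+a+d$. By (\ref{symmetric}) both of them also cover $x+L$. Hence $y=L=a+d$ in (\ref{series}).

By (\ref{symmetric}), no element of $A$ lies strictly between $a$ and $L$. If $e \in A$ and $d<e<a$, then $a+d-e$ is an element of $A$ in the same range. Both are multiples of $d$, and then so is $a$, contrary to the claim. Therefore $A=\{0,d,a,a+d\}$, and (\ref{series}) gives
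\[ U_x(z)=\frac{1-z^{a+d}}{(1+z^d)(1+z^a)}=\frac{1}{1+z^d}+\frac{1}{1+z^a}-1. \]
The coefficient of $z^{2ad}$ in this series is 2, a contradiction. \hfill $\square$

\section{Distance graphs with a large clique}

In this section $k$ is sufficiently large. We need the following special case of a theorem of Lev and Smeliansky.

\begin{theorem}[\cite{LS}] \label{LevSm}
Let $X,Y \subseteq \{0,\dots,\ell\}$ be sets of size $n$ which both contain $0$ and $\ell$. If $\gcd(X)=1$, then $|X+Y| \geq \min\{\ell+n,\,3n-3\}$.
\end{theorem}

\begin{lemma} \label{progression}
If $\omega(D) \geq k-k^{1/10}$, then $\{a,2a,\dots,ma\} \subseteq D$ for some integers $a \geq 1$ and $m \geq k-4k^{1/10}$.
\end{lemma}

{\bf Proof.} Let $n=\omega(D)$. There is a clique $aX$ with $|X|=n$, $\min X=0$ and $\gcd(X)=1$. Let $\ell=\max X$. We have $|X-X| \leq 2k+1<3n-3$. Theorem \ref{LevSm} with $Y=\ell-X$ yields $\ell \leq 2k+1-n$. If $1 \leq t \leq 3n-2k-3$, then $X$ and $X+t$ lie in an interval of at most $2n-1$ integers. Hence they intersect, and $ta \in D$. \hfill $\square$

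\medskip
Fix such an $a$, and choose $m$ maximum. Let $E=D \setminus \{a,\dots,ma\}$ and $s=|E|=k-m \leq 4k^{1/10}$. For $m<q \leq k$ we say that $d \in E$ \emph{blocks} $q$ if $d=aqu$ for an integer $u$, where $u \leq \sqrt{k}$ is required if $q<k$.

Let $\|x\|$ denote the distance from $x$ to the nearest integer. If $\|td\| \geq 1/k$ for a real $t$ and all $d \in D$, then $x \mapsto \lfloor ktx \rfloor \bmod k$ is a $k$-coloring of $G(D)$. We look for such a $t$ near a rational number, as is done for the lonely runner problem in \cite{GW,Tao}.

Let $\nu(h)$ be the number of distinct prime divisors of $h$, and let $\varphi$ be Euler's function. We use the standard estimates that $h$ has $h^{o(1)}$ divisors and that $\varphi(h)=h^{1-o(1)}$.

\begin{lemma} \label{sieve}
Let $Q=gh$, and let $R$ be uniformly distributed on the units modulo $Q$ which are congruent to a given unit modulo $g$. Then for every $\beta>0$, the probability that $\|R/Q\|<\beta$ is at most $2\beta+2^{\nu(h)}/\varphi(h)$.
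\end{lemma}

{\bf Proof.} We may assume that $\beta \leq 1/2$. Let $e$ be a product of distinct primes which divide $h$ but not $g$. The multiples of $e$ in the given class yield $h/e$ equally spaced points $R/Q$ modulo 1. The number of those with $\|R/Q\|<\beta$ differs from $2\beta h/e$ by at most 1. The class contains at least $\varphi(h)$ units, and the statement follows by inclusion and exclusion. \hfill $\square$

\begin{lemma} \label{rotation}
If some $q$ with $m<q \leq k$ is not blocked, then $\chi(D) \leq k$.
\end{lemma}

{\bf Proof.} We choose $t$ at random and call $d$ \emph{bad} if $\|td\|<1/k$. We show that $a,\dots,ma$ are never bad, and that each $d \in E$ is bad with probability at most $k^{-1/8+o(1)}$, uniformly in $D$. This suffices, since $s \leq 4k^{1/10}$. For $d \in E$ write $d/(aq)=P/Q$ in lowest terms.

First let $q=k$. Let $t=B/(ak)$, where $B$ is a uniformly chosen unit modulo $ak$. Since $m<k$, none of $a,\dots,ma$ is bad. If $d \in E$, then $Q>1$, because $k$ is not blocked, and $PB$ is a uniformly distributed unit modulo $Q$. If $Q \leq k$, then $d$ is never bad. Otherwise, by Lemma \ref{sieve} with $g=1$, it is bad with probability at most $k^{-1+o(1)}$.

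Now let $q<k$. Let $S$ be the set of integers in $[1,k^{1/4}/2]$ which are coprime to $q$. By inclusion and exclusion,
\[ |S| \geq \frac{k^{1/4}\varphi(q)}{2q}-2^{\nu(q)}=k^{1/4-o(1)}. \]
Choose $j \in S$ uniformly, and then choose $B$ uniformly among the units modulo $aq$ with $jB \equiv -1 \pmod q$. Independently, choose $\eta$ uniformly in $[k^{-9/4},2k^{-9/4}]$. Let
\[ t=\frac{1}{a}\Bigl(\frac{B}{q}+\eta\Bigr). \]

For $1 \leq i \leq m$ we have $tia=iB/q+i\eta$, where $q$ does not divide $iB$ and $0<i\eta<1/q$. Hence $\|tia\| \geq 1/q$, unless $iB \equiv -1 \pmod q$. In that case $i=j$, and $\|tia\|=1/q-j\eta \geq 1/q-k^{-2}>1/k$. Thus $ia$ is not bad.

Let $d \in E$ and $\theta=k^{-9/4}d/a$. For fixed $B$, the number $td$ is uniformly distributed on an interval of length $\theta$. If $\theta \geq k^{-7/8}$, then $d$ is bad with probability at most $2(\theta+1)/(k\theta) \leq 4k^{-1/8}$.

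So assume that $\theta<k^{-7/8}$. Then $d/(aq)<k^{11/8}/q<\sqrt{k}$. Since $d$ does not block $q$, it follows that $Q>1$. If $d$ is bad, then
\begin{equation} \label{close}
\|PB/Q\|<1/k+2\theta<3k^{-7/8}.
\end{equation}
As $PB$ is a unit modulo $Q$, this is impossible unless $Q>k^{7/8}/3$, which we now assume. Let $g=\gcd(Q,q)$ and $h=Q/g$. For fixed $j$, the Chinese remainder theorem shows that $PB$ is uniformly distributed on the units modulo $Q$ in one class modulo $g$. If $h \geq k^{1/8}$, then (\ref{close}) has probability at most $k^{-1/8+o(1)}$ by Lemma \ref{sieve}.

If $h<k^{1/8}$, then $k^{3/4}/3<g \leq k$, and (\ref{close}) implies $\|PB/g\|<3k^{-3/4}$. Hence $PB \equiv r \pmod g$ for an integer $r$ with $0<|r|<3k^{1/4}$. Multiplication by $j$ gives $rj \equiv -P \pmod g$, and $|rj|<2\sqrt{k}<g/2$. Therefore $j$ divides the residue of $-P$ modulo $g$ of least absolute value. This residue is non-zero, at most $k$ in absolute value, and independent of the random choices. Thus $d$ is bad with probability at most $k^{o(1)}/|S|=k^{-1/4+o(1)}$. \hfill $\square$

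\medskip
The sets which remain include tight instances of the lonely runner conjecture, so rotations cannot color all of them. We permute the colors periodically instead.

\begin{lemma} \label{permutation}
Let $2 \leq s \leq 4k^{1/10}$ and
\[ D=\{1,\dots,k-s\} \cup \{(k-i)u_i : 0 \leq i \leq s-1\}, \]
where the $u_i$ are positive integers, $u_{s-1} \geq 2$, and $u_i \leq \sqrt{k}$ for $i \geq 1$. Then $\chi(D) \leq k$, unless $k$ is odd and $D=D_k$.
\end{lemma}

{\bf Proof.} Below we choose an index $\sigma$ with $1 \leq \sigma \leq s-1$ and $u_\sigma \geq 2$, and a partition of $\{0,\dots,k-1\}$ into intervals, called blocks, each with more than $\sigma$ and at most $2s$ elements. Let $\pi$ be the permutation which rotates each block cyclically by $-\sigma$. In a block of length $b$, every displacement $\pi(x)-x$ is $-\sigma$ or $b-\sigma>0$. In particular, $\pi$ has no fixed point.

Give color $c \in \{0,\dots,k-1\}$ to the integers
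\[ x_n(c)=nk+\pi^{\lfloor n/u_0 \rfloor}(c), \qquad n \in \Z. \]
Every integer receives precisely one color. For $N \geq 1$ write $x_{n+N}(c)-x_n(c)=Nk+e$. Then $|e| \leq 2s$, and $e$ is the sum of $N$ consecutive steps, each of which is $-\sigma$, zero or positive.

Two integers of the same color differ by at least $k-\sigma>k-s$. If they differ by $(k-i)u_i$, then $|N-u_i|k \leq 2s+s\sqrt{k}<k$, and hence
\begin{equation} \label{conflict}
N=u_i \quad \mbox{and} \quad e=-iu_i.
\end{equation}
This is impossible for $i=0$, since $\pi$ is applied exactly once in $u_0$ steps. It is impossible for $i>\sigma$, since $e \geq -\sigma N$. It is also impossible if $i \geq 1$ and $u_i=1$, since then $i \neq \sigma$. It remains to exclude (\ref{conflict}) for the indices $1 \leq i \leq \sigma$ with $u_i \geq 2$. For $i=\sigma$ it says that $u_\sigma$ consecutive steps are equal to $-\sigma$.

Case 1: $u_1 \geq 2$, and $k$ is even or $u_1 \geq 3$ or $u_0 \geq 2$. Let $\sigma=1$. Use blocks of length 2, together with one block of length 3 if $k$ is odd. Three consecutive steps $-1$ never occur. Two of them occur only in a block of length 3, and only if $u_0=1$. Hence the coloring is proper.

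Case 2: $u_1=1$, or $k$ is odd and $(u_0,u_1)=(1,2)$. If $s=2$, then the second alternative holds and $D=D_k$. So let $s \geq 3$, and let $\sigma \geq 2$ be minimum with $u_\sigma \geq 2$. Since $k \geq 4\sigma^2$, there is a partition into blocks of lengths $2\sigma$ and $2\sigma-1$. In these blocks two consecutive steps $-\sigma$ do not occur. The only index left is $i=1$ with $(u_0,u_1)=(1,2)$. In this situation the sum of two consecutive steps is $0$, $-1$ or $2\sigma-2$, but not $-2$. Hence the coloring is proper. \hfill $\square$

\medskip
\noindent
{\bf Proof of Theorem \ref{classification}.} If $\{1,\dots,k-1\} \subseteq D$, then every $k$-coloring of $G(D)$ has period $k$. Hence there is none if $D$ contains a multiple of $k$. For odd $k$ we have $\chi(D_k)=k+1$ by Theorem \ref{counter}.

Conversely, let $\chi(D)=k+1$, and let $a,m,E,s$ be defined as after Lemma \ref{progression}. By Lemma \ref{rotation}, each of the $s$ numbers $m+1,\dots,k$ is blocked. Suppose that $d=aqu$ blocks $q$ and also some $q'>q$. Then $u \leq \sqrt{k}$, and $q'$ divides $(q'-q)u$. But $0<(q'-q)u \leq s\sqrt{k}<q'$, a contradiction.

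Hence each of the $s$ elements of $E$ blocks precisely one number. Thus $E=\{a(k-i)u_i : 0 \leq i \leq s-1\}$ with $u_i \leq \sqrt{k}$ for $i \geq 1$, and $\gcd(D)=1$ gives $a=1$. If $s \leq 1$, then $D=\{1,\dots,k-1\} \cup \{ku\}$ for some $u$. If $s \geq 2$, then $u_{s-1} \geq 2$ by the maximality of $m$, and Lemma \ref{permutation} shows that $k$ is odd and $D=D_k$. \hfill $\square$

\medskip
We expect that the hypothesis on the clique number is unnecessary, and propose the following replacement for Conjecture \ref{clique}.

\begin{conjecture}
If $k$ is sufficiently large, $\gcd(D)=1$ and $\chi(D)=k+1$, then $D$ is one of the sets of Theorem \ref{classification}.
\end{conjecture}

The circular chromatic number lies between $\chi_f$ and $\chi$. Theorems \ref{counter} and \ref{fractional} therefore raise the following question.

\begin{problem}
Is the circular chromatic number of $G(D)$ smaller than $k+1$ whenever $D$ is not of the form $\{d,2d,\dots,kd\}$?
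\end{problem}

\end{document}
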